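\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Consistency of the Crossmatch Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{AP} gave the almost sure limit of Rosenbaum's crossmatch statistic and deduced that the test is consistent against every fixed alternative. We give a short proof of both facts, using one concentration inequality, one Lipschitz approximation, and an exchange of two edges. It also covers dimension one, all power costs, and greedy matching without compact support. Their theorem for general graphs turns out to be false as printed. We prove it in a corrected form and show what remains true under the printed hypotheses.
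\end{abstract}

\section{Introduction}\label{sec:intro}

In the two-sample problem, one asks whether independent samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ in $\R^d$ have the same distribution. The runs test of \citet{WW} does this on the line, and geometric graphs extend it to higher dimensions. Put $t=m+n$, list the pooled observations as $Z_1,\dots,Z_t$, and set $L_i=1$ if $Z_i$ is an $X$ and $L_i=0$ otherwise. Build a directed graph on the pooled sample without looking at these labels, and write $i\to j$ for an edge from $Z_i$ to $Z_j$. A small value of
\begin{equation}\label{chi}
\chi=\#\{(i,j): i\to j,\ L_i\ne L_j\}
\end{equation}
is evidence that the distributions differ. \citet{FR} use the minimum spanning tree, while \citet{Sch} and \citet{Hen} use nearest neighbors. The crossmatch test of \citet{Ros} uses a matching of least total length, and is exactly distribution-free.

\citet{HP} found the almost sure limit of $\chi/t$ for the spanning tree. \citet{AP} adapted their argument to graphs with bounded degrees and short edges, and in particular to matchings. That route involves Poissonization, Lebesgue points at scale $t^{-1/d}$ for a triangular array, and a multiscale bound on the cost of a matching. For greedy matching it also calls on a theorem of \citet{ADS}. Moreover, Henze and Penrose return to fixed sample sizes, and obtain almost sure convergence, because one point affects boundedly many edges of the tree. In a matching, one point can affect a long alternating path. \citet{SOH} therefore assume a stability property of this kind, which they examine by simulation.

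Later work follows similar lines. \citet{AMBZ} adapt the argument to several samples, and \citet{GSBG} verify a short-edge property for optimal derangements. \citet{Bha} treats stabilizing graphs and notes that matchings are not known to be among them. \citet{DGS} and \citet{HS} need no rate for the edge lengths, but they too limit the effect of one point on the graph.

The proof given here never moves a point. We fix the graph and use concentration over the labels alone. The resulting bound is exponentially small, so it survives conditioning on the sample sizes. After that, it is enough that most edges have length $o(1)$, which for matchings follows by exchanging two edges. This proves the almost sure limits for matchings of \citet[Corollaries~1 and~2]{AP} under weaker assumptions, and consistency follows.

Their general result \citep[Theorem~1]{AP} draws an almost sure conclusion about two samples from hypotheses that hold in probability for one IID sample. In that form it is false. Our Theorem~\ref{thm:main} places the degree and length conditions on the pooled sample, in the same mode of convergence as the conclusion. Section~\ref{sec:iid}, which is not needed for the rest, gives the counterexample. It also derives the printed theorem under the stability property on which its proof relies.

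The ingredients are classical. Conditionally independent labels appear in \citet{HP}, and \citet{AMBZ} use them, together with conditioning on their totals, for a central limit theorem. Dividing an exponential bound by the probability of a given total is standard in the method of types \citep{Csi}. Combining $L^1$ approximation with a bound on in-degrees goes back to \citet{Sto}. Two-edge exchanges are a common tool for minimal matchings; see for example \citet{HJW}.

\section{Setting}\label{sec:setting}

The samples are initial segments of two independent IID sequences, with densities $f$ and $g$ on $\R^d$, where $d\ge1$ is fixed. The sizes $m$ and $n$ depend on $t$, and all limits are taken as $t\to\infty$ with $m/t\to p\in(0,1)$. Put $q=1-p$ and
\[
\phi=pf+qg,\qquad w=\frac{pf}{\phi},\qquad
H=2\int w(1-w)\,\phi=\int\frac{2pq\,fg}{pf+qg},
\]
with $0/0=0$. The strong law, applied to each sample, gives
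\begin{equation}\label{slln}
\frac1t\sum_{i=1}^t h(Z_i)\to\int h\,\phi\quad\text{almost surely}
\end{equation}
for every bounded measurable $h$.

A graph construction $\cG$ assigns, measurably, a directed graph without loops or repeated edges to each finite unordered subset of $\R^d$. It may break ties using randomness independent of the data. A matched pair counts as two edges, one in each direction.

We use the inequality of \citet{McD}: if a function $T$ of $t$ independent variables changes by at most $c$ when any one variable is changed, then $|T-\E T|>s$ has probability at most $2\exp(-2s^2/(tc^2))$ for every $s>0$.

\section{The almost sure limit for general graphs}\label{sec:general}

Let $\Delta_i$ be the out-degree of $Z_i$. For a constant $\delta>0$, define
\[
D_t=\frac1t\sum_{i=1}^t|\Delta_i-\delta|+\frac1t\sum_{i\to j}\min(\|Z_i-Z_j\|,1).
\]
This is small when most out-degrees are close to $\delta$ and most edges are short.

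\begin{thm}\label{thm:main}
Suppose that all in-degrees and out-degrees of $\cG$ are at most a constant $\delta_0$. If $D_t\to0$ almost surely, then
\begin{equation}\label{limit}
\frac{\chi}{t}\to\delta H=2\delta\int\frac{pq\,fg}{pf+qg}
\end{equation}
almost surely. If $D_t\to0$ in probability, then \eqref{limit} holds in probability.
\end{thm}

\begin{proof}
Let $\psi(a,b)=a+b-2ab$ and $w_i=w(Z_i)$. We compare
\[
\chi=\sum_{i\to j}\psi(L_i,L_j)\qquad\text{with}\qquad S=\sum_{i\to j}\psi(w_i,w_j).
\]

\emph{Step 1: the labels.} Under an auxiliary law $\Q$, let the pairs $(Z_i,L_i)$ be IID, where $L_i$ is Bernoulli$(p)$ and $Z_i$ has density $f$ if $L_i=1$ and $g$ if $L_i=0$. Put $N=\sum_iL_i$. Given $N=m$, the pairs are distributed as our data in random order. Since $m/t\to p$, Stirling's formula gives $\Q(N=m)=\binom tm p^mq^n=e^{-o(t)}$. So for any event $A$ that does not depend on the order of the pairs,
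\begin{equation}\label{transfer}
\P(A)=\Q(A\mid N=m)\le e^{o(t)}\,\Q(A).
\end{equation}
Under $\Q$, given the points and the graph, the labels are independent with means $w_i$. Then $\chi$ has conditional mean $S$, and one label changes it by at most $2\delta_0$. McDiarmid's inequality, applied conditionally, and \eqref{transfer} give
\[
\P(|\chi-S|>\eps t)\le2\exp\Big(-\frac{\eps^2t}{2\delta_0^2}+o(t)\Big)
\]
for every $\eps>0$. By the Borel--Cantelli lemma, $(\chi-S)/t\to0$ almost surely.

\emph{Step 2: the points.} Fix $\eps>0$. Bounded Lipschitz functions are dense in $L^1(\phi)$, so there is $u:\R^d\to[0,1]$, Lipschitz with some constant $M\ge1$, such that $\int|w-u|\,\phi\le\eps$. As $\psi(a,b)-2a(1-a)=(1-2a)(b-a)$, we have
\[
|\psi(w_i,w_j)-2w_i(1-w_i)|\le|w_i-w_j|
\le M\min(\|Z_i-Z_j\|,1)+|w-u|(Z_i)+|w-u|(Z_j).
\]
Sum over the edges. The term $2w_i(1-w_i)\in[0,1]$ occurs $\Delta_i$ times, and each point lies on at most $2\delta_0$ edges. Hence
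\[
\Big|\frac St-\frac{2\delta}{t}\sum_{i=1}^tw_i(1-w_i)\Big|
\le MD_t+\frac{2\delta_0}{t}\sum_{i=1}^t|w-u|(Z_i).
\]
Applying \eqref{slln} to both sums and using Step 1, we obtain
\[
|\chi/t-\delta H|\le MD_t+2\delta_0\eps+o(1)\quad\text{almost surely.}
\]
Both assertions follow, since $\eps$ is arbitrary and $M$ does not depend on $t$.
\end{proof}

\section{The almost sure limit for matchings}\label{sec:matchings}

A matching splits the pooled sample into pairs, with one point left over when $t$ is odd. It is \emph{optimal} if it minimizes the sum of $\lambda(\|x-y\|)$ over its pairs $\{x,y\}$. We assume only that $\lambda:[0,\infty)\to\R$ is non-decreasing and that
\begin{equation}\label{lambda}
\lambda(b)>\lambda(0+)\quad\text{for all } b>0.
\end{equation}
This holds if $\lambda(b)\asymp b^\alpha$ near $0$ for some $\alpha>0$, whereas \citet{AP} also require $\alpha<d$. Rosenbaum's test has $\lambda(b)=b$. The \emph{greedy} matching repeatedly pairs the two closest points that are still unmatched.

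\begin{prp}\label{prp:matching}
For an optimal matching, and for the greedy matching, $D_t\to0$ almost surely with $\delta=1$.
\end{prp}

\begin{proof}
Fix $\eps>0$, and call a pair long if its points are more than $\eps$ apart. By \eqref{lambda}, choose $r\in(0,\eps)$ with $\lambda(r)<\lambda(\eps)$. In the greedy case, take any $r\in(0,\eps)$. Choose a cube $C$ with $\int_C\phi\ge1-\eps$ and partition it into $K$ cells of diameter at most $r$.

A long pair inside $C$ joins two different cells, and \emph{no two long pairs join the same two cells}. Indeed, suppose that $\{x,y\}$ and $\{x',y'\}$ did, with $x,x'$ in one cell and $y,y'$ in the other. Replacing them by $\{x,x'\}$ and $\{y,y'\}$ would lower the cost by at least $2\lambda(\eps)-2\lambda(r)>0$, which rules out an optimal matching. The greedy rule could not have chosen the earlier of the two pairs, because the shorter pair $\{x,x'\}$ was then available.

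Thus at most $K^2/2$ long pairs lie inside $C$, and every other long pair has a point outside $C$. It follows that
\[
D_t\le\frac1t+\eps+\frac{K^2}{t}+\frac2t\,\#\{i:Z_i\notin C\}.
\]
Since $K$ does not depend on $t$, \eqref{slln} gives $\limsup D_t\le3\eps$ almost surely.
\end{proof}

Theorem~\ref{thm:main} now applies with $\delta=\delta_0=1$.

\begin{cor}\label{cor:main}
For an optimal or greedy matching, and for any densities $f$ and $g$,
\[
\frac{\chi}{m+n}\to\int\frac{2pq\,fg}{pf+qg}\quad\text{almost surely.}
\]
\end{cor}

\begin{rem}
The same argument gives the limit of \citet{HP}. Orient the minimum spanning tree toward its lexicographically first point. All out-degrees but one equal $1$, and the degrees are bounded because edges meet at angles of at least $\pi/3$. Almost surely all distances are distinct. If two long edges joined the same two cells, the ends of the longer one would then be connected by a path of shorter segments, contradicting minimality.
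\end{rem}

\section{Consistency against fixed alternatives}\label{sec:consistency}

Suppose first that $f=g$. Given the unordered sample and the matching, the $X$'s form a uniformly random subset of size $m$. Each of the $k=\lfloor t/2\rfloor$ pairs has different labels with probability $\beta$, and two given pairs both do with probability $\beta\beta'$, where
\[
\beta=\frac{2mn}{t(t-1)},\qquad\beta'=\frac{2(m-1)(n-1)}{(t-2)(t-3)}=\beta+O(1/t).
\]
Therefore, as in \citet{Ros},
\begin{equation}\label{moments}
\E\chi=2k\beta=\frac{2mn}{t}+O(1),\qquad
\Var\chi=4k\beta(1-\beta)+4k(k-1)\beta(\beta'-\beta)=O(t).
\end{equation}

\begin{cor}\label{cor:consistent}
Use an optimal or greedy matching, and let $\eta_t\to0$ with $\sqrt t\,\eta_t\to\infty$. The test that rejects when $\chi/t<2mn/t^2-\eta_t$ has size tending to $0$. If $f\ne g$ on a set of positive measure, then almost surely it rejects for all large $t$, and so does the exact crossmatch test at any fixed level in $(0,1)$.
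\end{cor}

\begin{proof}
The size tends to $0$ by \eqref{moments} and Chebyshev's inequality. Since $\int w\phi=p$,
\[
H=2pq-2\int(w-p)^2\phi .
\]
On $\{\phi>0\}$ we have $w-p=pq(f-g)/\phi$, so $H<2pq$ under the alternative. The threshold tends to $2pq$, while $\chi/t\to H$ almost surely by Corollary~\ref{cor:main}. Finally, the exact test rejects on the largest lower tail of $\chi$ whose null probability is at most the level. For large $t$, this tail contains the rejection region above.
\end{proof}

The same proof covers the threshold $2pq-\eta_t$ of \citet{AP} when $m/t-p=o(\eta_t)$. By \eqref{moments}, some restriction on $m/t-p$ is needed to control the size with that threshold.

\section{Hypotheses on IID samples}\label{sec:iid}

Theorem~1 of \citet{AP} asserts that \eqref{limit} holds almost surely if $\cG$ has degrees at most $\delta_0$ and satisfies the following. Whenever $\rho,\rho_1,\rho_2,\dots$ are densities with a common support and $\rho_t/\rho\to1$ uniformly on $\{\rho>0\}$, the graph on $t$ IID points from $\rho_t$ obeys
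\begin{equation}\label{iid}
\Delta_1\to\delta\text{ in probability},\qquad
\lim_{a\to\infty}\lim_{t\to\infty}\P\big(\text{some edge from point $1$ is longer than } at^{-1/d}\big)=0.
\end{equation}

\begin{prp}\label{prp:iid}
Let $\cG$ satisfy these hypotheses.
\begin{enumerate}
\item[(a)] If moving one point changes at most a constant number of edges, then \eqref{limit} holds almost surely for all $f$ and $g$.
\item[(b)] Without that assumption, \eqref{limit} holds in probability whenever $\int fg>0$.
\item[(c)] For some such $\cG$, almost sure convergence fails for a pair with $\int fg>0$, and convergence in probability fails for a pair with $\int fg=0$.
\end{enumerate}
\end{prp}

\begin{proof}
For IID points from $\rho_t$, exchangeability bounds $\E D_t$ by $\E|\Delta_1-\delta|+\delta_0at^{-1/d}$ plus $\delta_0$ times the probability in \eqref{iid}. Hence $\E D_t\to0$ for such samples.

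(a) Under $\Q$ the points are IID from $\phi$, and moving one of them changes $tD_t$ by a bounded amount. By McDiarmid's inequality, $\Q(D_t>\eps)$ decays exponentially for each $\eps>0$. By \eqref{transfer}, so does $\P(D_t>\eps)$. Thus $D_t\to0$ almost surely, and Theorem~\ref{thm:main} applies.

(b) Define $\Q'$ and $w'$ like $\Q$ and $w$, with $m/t$ in place of $p$. The equality in \eqref{transfer} still holds, and Stirling's formula now gives $\Q'(N=m)\ge c/\sqrt t$ for a constant $c>0$. Taking $\rho_t=(mf+ng)/t$ and $\rho=\phi$ shows that $\Q'(D_t>\eps)\to0$.

Let $V=\sum_iw'(Z_i)(1-w'(Z_i))$. Since $w'\to w$ uniformly, \eqref{slln} gives $V/t\to H/2>0$ almost surely under $\P$. A Bernoulli$(b)$ variable has a characteristic function of modulus at most $e^{-b(1-b)(1-\cos s)}$. Fourier inversion and the bound $1-\cos s\ge2s^2/\pi^2$ on $[-\pi,\pi]$ therefore yield
\[
\Q'(N=m\mid\text{points and graph})\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-V(1-\cos s)}\,{\rm d}s\le V^{-1/2}.
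\]
Consequently
\[
\P(D_t>\eps,\ V\ge tH/4)\le\frac{(tH/4)^{-1/2}}{c/\sqrt t}\;\Q'(D_t>\eps)\to0.
\]
So $D_t\to0$ in probability, and Theorem~\ref{thm:main} applies again.

(c) Fix a half-space $B$, and call a finite set balanced if exactly half of its points lie in $B$. On a balanced set, let $\cG$ match the points in $B$ to those outside $B$, in lexicographic order. On any other set, let each point send one edge to its nearest neighbor, with ties broken lexicographically.

For $t\ge2$ all out-degrees equal $1$. The in-degrees are bounded, because nearest-neighbor edges into a point meet at angles of at least $\pi/3$. An IID sample is balanced with probability at most $\binom{t}{\lfloor t/2\rfloor}2^{-t}\to0$. So, up to $o(1)$, the probability in \eqref{iid} is
\[
\int\Big(1-\int_{\|y-z\|\le at^{-1/d}}\rho_t(y)\,{\rm d}y\Big)^{t-1}\rho_t(z)\,{\rm d}z
\;\longrightarrow\;\int e^{-\omega_da^d\rho(z)}\rho(z)\,{\rm d}z ,
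\]
by Lebesgue differentiation and dominated convergence, where $\omega_d$ is the volume of the unit ball. The limit vanishes as $a\to\infty$, so the hypotheses hold with $\delta=1$.

Now let $m=\lfloor t/2\rfloor$, take densities $v$ on $B$ and $v'$ on its complement, and put
\[
f=\theta v+(1-\theta)v',\qquad g=(1-\theta)v+\theta v' .
\]
Then $H=2\theta(1-\theta)$. For $t=2n$, the number of points in $B$ minus $n$ is a symmetric random walk in $n$ with steps in $\{-1,0,1\}$. By recurrence, the sample is almost surely balanced infinitely often. At those times, the number of pairs with different labels is at least the number of $X$'s in $B$ minus the number of $X$'s outside $B$, which is $(2\theta-1)n+o(n)$.

For $\theta=3/4$, this gives $\limsup\chi/t\ge1/2>3/8=H$ almost surely. For $\theta=1$, we have $\chi/t=1$ for every even $t$, whereas $H=0$.
\end{proof}

\end{document}
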